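\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\Nm{\mathrm{N}}
\newcommand\ur{\mathrm{ur}}

\title[The Hasse principle and good reduction]{Violating the Hasse principle with good reduction everywhere}
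\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G12 (11G35, 14F22, 14G05, 11E39)}

\keywords{Hasse principle, weak approximation, good reduction, Brauer--Manin obstruction, conic bundles, Hermitian lattices}

\begin{document}

\begin{abstract}
We show that the Hasse principle fails for smooth projective geometrically rational schemes over the integers of a number field $K$, except possibly when the maximal unramified extension of $K$ is finite, has a Galois group with cyclic Sylow subgroups, and keeps all real places real. In particular it fails over $\ZZ[\sqrt3]$, which carries no non-zero abelian scheme. We also determine the number fields over which such a scheme can have a Brauer--Manin obstruction to weak approximation.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}
We construct smooth projective schemes over rings of integers which have a point over every completion but no rational point.

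Smooth projective schemes over a small ring of integers are scarce. Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin} proved that there is no non-zero abelian scheme over $\ZZ$, and Schr\"oer \cite{Schroer} proved that there is no Enriques surface over $\ZZ$; see \cite{BMP, BrumerKramer, Chenevier} for recent work. Poonen asked whether every non-empty smooth proper $\ZZ$-scheme has a section. The quadric of the lattice $E_8$ has none, because it has no real point \cite{PoonenMO}. This led Dalawat to ask whether a smooth proper scheme over $\ZZ$, or over the integers $\OO_K$ of a number field $K$, has a section as soon as it has points everywhere locally \cite{DalawatMO}.

Buzzard pointed out in \cite{DalawatMO} that, for suitably chosen $K$, counterexamples come from torsors under elliptic curves with everywhere good reduction. This requires an abelian scheme over $\OO_K$ with a non-zero Tate--Shafarevich group. Our first result requires only a condition on the maximal extension $K^{\ur}$ of $K$ which is unramified at all finite places.

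\begin{theorem}\label{thm:hasse}
Let $K$ be a number field which satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] Some real place of $K$ becomes complex in $K^{\ur}$.
\item[(b)] Some finite quotient of $\Gal(K^{\ur}/K)$ has a non-cyclic Sylow subgroup.
\end{enumerate}
Then there is a smooth projective geometrically rational $\OO_K$-scheme $X$ such that $X(K_v)\neq\emptyset$ for every place $v$ of $K$ and $X(K)=\emptyset$.
\end{theorem}

Condition (a) holds if the narrow class number of $K$ exceeds its class number, for instance if $K$ is a real quadratic field whose fundamental unit has norm $1$. Condition (b) holds if $K^{\ur}/K$ is infinite (Remark \ref{rem:exceptions}).

Case (b) is a combination of classical facts about norm one tori. The new construction is in case (a). It applies to the principal ideal domain $\ZZ[\sqrt3]$, over which neither abelian schemes nor tori can produce a counterexample (Remark \ref{rem:sqrt3}).

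The construction rests on the following observation. If a valuation is even on
\[ x(1-y),\qquad y(1-x),\qquad xy(x-y), \]
then it is even on $x-y$. However, these three functions can be positive at a real point while $x-y$ has either sign. By means of three conic bundles, we make the three functions norms from an unramified quadratic extension. This can be done without creating bad reduction, because their zeros and poles lie on the boundary of the moduli space of five points on a line. The function $x-y$ then defines a unimodular Hermitian line bundle whose sign varies on the real locus. Finally, we use a definite lattice, as in the example of $E_8$, to remove the real points of unwanted sign. The use of conics to kill the ramification of a Brauer class without killing the class is familiar from Iskovskikh's surface \cite{Iskovskikh} and from the work of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}.

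For weak approximation, the same construction leads to a complete classification.

\begin{theorem}\label{thm:wa}
For a number field $K$, the following statements are equivalent.
\begin{enumerate}
\item Some real place of $K$ becomes complex in $K^{\ur}$.
\item There is a smooth projective geometrically rational $\OO_K$-scheme which has a section and whose generic fibre has a Brauer--Manin obstruction to weak approximation.
\end{enumerate}
\end{theorem}

We do \emph{not} settle Dalawat's question over $\ZZ$, nor over the other rings not covered by Theorem \ref{thm:hasse}. In Section \ref{section:Z} we show that the Hasse principle fails over $\ZZ[1/p]$ for every prime $p$, and that for geometrically rational varieties over $\QQ$ one bad prime is necessary for a Brauer--Manin obstruction (Corollary \ref{cor:Q}). We also give a sufficient condition for a counterexample over $\ZZ$.

\begin{con}
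An extension of number fields is \emph{unramified} if it is unramified at all finite places. A smooth projective scheme over a ring of $S$-integers of $K$ is \emph{geometrically rational} if its generic fibre is geometrically integral and becomes rational over $\overline K$. Such a scheme is regular and integral. Projective bundles parametrize lines.
\end{con}

\section{Hermitian bundles}\label{section:hermitian}

In Sections \ref{section:hermitian}--\ref{section:five} we fix an unramified quadratic extension $L/K$. Let $\sigma$ be its non-trivial automorphism, let $\Nm$ be its norm, and let $\Sigma$ be the set of real places of $K$ which become complex in $L$. For an $\OO_K$-scheme $B$ we write $\widetilde B=B\otimes_{\OO_K}\OO_L$. This is an \'etale double cover of $B$.

Let $B$ be a smooth projective geometrically rational $\OO_K$-scheme. Then $\widetilde B$ is regular and integral, with function field $L(B)=K(B)\otimes_K L$. For a divisor $A$ on $\widetilde B$, let $\Nm(A)$ be its push-forward to $B$. A semi-local ring has trivial Picard group. Hence, locally on $B$, we have $A=\dv(g)$ and $\Nm(A)=\dv(\Nm(g))$ for some $g\in L(B)^\times$. In particular, the formation of $\Nm(A)$ commutes with pull-back along dominant morphisms between such schemes.

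We call a prime divisor of $B$ \emph{inert} if its inverse image in $\widetilde B$ is irreducible, and \emph{split} otherwise. A prime divisor above an inert divisor $D$ has norm $2D$, and a prime divisor above a split divisor $D$ has norm $D$. Thus a divisor on $B$ has the form $\Nm(A)$ if and only if every inert prime divisor occurs in it with even multiplicity. Note also that a prime divisor which is dominated by an inert prime divisor, under a morphism of such schemes, is itself inert.

A \emph{Hermitian bundle} on an $\OO_K$-scheme $T$ is a vector bundle $V$ on $\widetilde T$ with a form which is Hermitian with respect to $\sigma$. It is \emph{unimodular} if the form identifies $\sigma^*V$ with $V^\vee$. For $u\in\OO(T)^\times$, we write $\langle u\rangle$ for the trivial line bundle with the form $u z\sigma(z')$.

A unimodular Hermitian line bundle $M$ is of the form $\langle u\rangle$ locally on $T$, where $u$ is unique up to the norm of a unit. The quaternion algebras $(L/K,u)$ glue to an Azumaya algebra $\OO_{\widetilde T}\oplus M$ on $T$, whose class we denote by $\alpha_M\in\Br(T)$. For $v\in\Sigma$ and $P\in T(K_v)$, the \emph{sign} of $M$ at $P$ is the sign of $u(P)$.

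\begin{lemma}\label{lem:bundle}
Let $B$ be a smooth projective geometrically rational $\OO_K$-scheme. Let $f\in K(B)^\times$ have even order along every inert prime divisor. Then there is a unimodular Hermitian line bundle on $B$ which equals $\langle f\rangle$ away from the zeros and poles of $f$.
\end{lemma}
\begin{proof}
Write $\dv(f)=\Nm(A)$, with $A$ supported above the support of $\dv(f)$. Give $\OO(A)\subset L(B)$ the form $fz\sigma(z')$. If $A=\dv(g)$ locally, then the value of this form on the generator $g^{-1}$ is the unit $f/\Nm(g)$.
\end{proof}

\begin{lemma}\label{lem:reciprocity}
Let $B$ be a proper $\OO_K$-scheme with a unimodular Hermitian line bundle $M$.
\begin{enumerate}
\item Let $v$ be a place of $K$ and let $P\in B(K_v)$. Then $\inv_v\alpha_M(P)=1/2$ if $v\in\Sigma$ and $M$ is negative at $P$. Otherwise $\inv_v\alpha_M(P)=0$.
\item If $P\in B(K)$, then the number of $v\in\Sigma$ for which $M$ is negative at $P\in B(K_v)$ is even.
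\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is finite, then $P$ extends to an $\OO_v$-point, so that $\alpha_M(P)=(L/K,u)$ with $u\in\OO_v^\times$. This class is zero, as $L/K$ is unramified at $v$. If $v$ is archimedean and not in $\Sigma$, then $L\otimes_K K_v$ is split. If $v\in\Sigma$, then $(\CC/\RR,u)$ is non-split exactly when $u<0$. This proves $(1)$. As the local invariants of $\alpha_M(P)\in\Br(K)$ add up to zero, $(2)$ follows.
\end{proof}

In rank two there is no such parity condition.

\begin{lemma}\label{lem:lattice}
For every choice of signs $(\varepsilon_v)_{v\in\Sigma}$, there is a unimodular Hermitian $\OO_L$-lattice of rank two which is definite of sign $\varepsilon_v$ at each $v\in\Sigma$.
\end{lemma}
\begin{proof}
Choose $a\in K^\times$ of sign $\varepsilon_v$ at each $v\in\Sigma$, and give $L^2$ the form $\langle a,a\rangle$. At every finite place $v$ this form is isomorphic to $\langle1,1\rangle$. Indeed, if $v$ splits in $L$, then $a$ is a local norm. If $v$ is inert, then Hermitian spaces are classified by their dimension and their determinant modulo norms \cite[Thm.~3.1]{Jacobowitz}. Hence there is a unimodular lattice at every finite place, and at almost all places we may take the completion of $\OO_L^2$. The $\OO_L$-lattice with these completions has the required properties.
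\end{proof}

\section{Conic bundles with good reduction}\label{section:conics}

Let $B$ be a smooth projective geometrically rational $\OO_K$-scheme of relative dimension $n$. A finite union $D$ of prime divisors has \emph{relative simple normal crossings} if every point of $B$ has a neighbourhood with an \'etale morphism to $\mathbb A^n_{\OO_K}$ under which the components of $D$ through that point are the inverse images of distinct coordinate hyperplanes.

We say that a finite set $\Lambda\subset K(B)^\times$ is \emph{admissible on $B$} if there is a divisor with relative simple normal crossings which contains every inert prime divisor along which an element of $\Lambda$ has a zero or a pole. No condition is imposed on the split divisors. For $f\in K(B)^\times$, let $\Delta_B(f)$ be the sum of the inert prime divisors along which $f$ has odd order. Then
\begin{equation}\label{eq:div}
\dv(f)=\Delta_B(f)-\Nm(A)
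\end{equation}
for some divisor $A$ on $\widetilde B$.

\begin{lemma}\label{lem:blowup}
Let $\Lambda$ be admissible on $B$ and let $f\in\Lambda$. Then there is a birational morphism $B'\to B$ of smooth projective $\OO_K$-schemes such that $\Lambda$ is admissible on $B'$ and the components of $\Delta_{B'}(f)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $D$ be as in the definition of admissibility. Write $\Delta_B(f)=D_1+\dots+D_r$, so that the $D_i$ are components of $D$. We argue by induction on the number of pairs $i<j$ such that $D_i$ meets $D_j$.

Suppose that $D_1$ meets $D_2$, and let $B'$ be the blow-up of $B$ along $C=D_1\cap D_2$. In local coordinates $C$ is the intersection of two coordinate hyperplanes. Therefore $B'$ is smooth and projective over $\OO_K$, and the reduced inverse image of $D$ has relative simple normal crossings. A prime divisor of $B'$ is either exceptional, or the strict transform of a prime divisor of $B$. In the second case, one of the two divisors is inert if and only if the other is. Hence $\Lambda$ is admissible on $B'$.

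Let $E$ be an inert exceptional prime divisor, and let $A'$ be the pull-back to $\widetilde{B'}$ of the divisor $A$ in \eqref{eq:div}. No $D_i$ with $i\geq3$ contains a component of $C$. Thus
\[ \ord_E(f)=2-\ord_E\Nm(A'), \]
which is even. It follows that $\Delta_{B'}(f)$ is the sum of the strict transforms of $D_1,\dots,D_r$. The first two of these are disjoint, and divisors which were disjoint remain so. The number of pairs which meet has therefore dropped.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $\Lambda$ be admissible on $B$, let $f\in\Lambda$, and suppose that the components of $\Delta_B(f)$ are pairwise disjoint. Then there are a smooth projective geometrically rational $\OO_K$-scheme $B'$ and a flat morphism $\pi\colon B'\to B$ with the following properties.
\begin{enumerate}
\item The generic fibre of $\pi$ is the conic $\Nm(z)=fw^2$.
\item The set $\Lambda$ is admissible on $B'$.
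\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be as in the definition of admissibility, put $\Delta=\Delta_B(f)$, and let $A$ be as in \eqref{eq:div}. Let $\mathcal E$ be the push-forward of $\OO(A)$ to $B$, a vector bundle of rank two. The norm is a quadratic form on $\mathcal E$ with values in $\OO(\Nm(A))$, and $f$ is a section of $\OO(\Nm(A))$ with zero divisor $\Delta$. Define $B'\subset\PP(\mathcal E\oplus\OO_B)$ by the equation $\Nm(z)=fw^2$. This equation is non-zero on every fibre, so that $\pi\colon B'\to B$ is flat. Property $(1)$ holds by construction. As the conic has a point over $L(B)$, the generic fibre of $B'$ over $\OO_K$ is geometrically rational.

Locally on $B$ we have $A=\dv(g)$, and $s=f\Nm(g)$ is an equation for $\Delta$. After the \'etale base change to $\OO_L$, the scheme $B'$ is then given by
\[ z_1z_2=sw^2 \]
in a projective plane over an open subset of $\widetilde B$, and $\sigma$ interchanges $z_1$ and $z_2$. At points where $(z_1,z_2)\neq(0,0)$ the morphism $\pi$ is smooth. At a point where $z_1=z_2=0$, we may take $w=1$, and $s$ vanishes. Exactly one component of $\Delta$ passes through the image of this point. Hence we can complete $s$ to \'etale coordinates $(s,t_2,\dots,t_n)$ such that each of the other components of $D$ through the image is given by the vanishing of some $t_i$. Then $(z_1,z_2,t_2,\dots,t_n)$ are \'etale coordinates on $\widetilde{B'}$. We conclude that $B'$ is smooth over $\OO_K$, and that the inverse images of the components of $D$ which are not in $\Delta$ form a divisor $D'$ with relative simple normal crossings.

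To prove $(2)$, let $Z'$ be an inert prime divisor of $B'$ along which some element of $\Lambda$ has a zero or a pole. By flatness, $Z=\pi(Z')$ is a prime divisor along which the same element has a zero or a pole. It is inert because $Z'$ is, so it is a component of $D$. Now, a prime divisor of $\widetilde{B'}$ lying above $\Delta$ is contained in exactly one of the loci $z_1=0$ and $z_2=0$, and so it is not stable under $\sigma$. Thus every prime divisor of $B'$ lying above $\Delta$ is split. It follows that $Z$ is not a component of $\Delta$, so that $Z'\subset D'$.
\end{proof}

\begin{theorem}\label{thm:model}
Let $\{f_1,\dots,f_r\}$ be admissible on $B$. Then there is a smooth projective geometrically rational $\OO_K$-scheme whose function field is that of the $K(B)$-variety
\[ \Nm(z_1)=f_1,\quad\dots,\quad\Nm(z_r)=f_r. \]
\end{theorem}
\begin{proof}
Apply Lemmas \ref{lem:blowup} and \ref{lem:conic} to $f_1,\dots,f_r$ in turn.
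\end{proof}

\section{Five points on a line}\label{section:five}

We now consider the configuration $0,1,\infty,x,y$ on the projective line, and put
\[ f_1=x(1-y),\qquad f_2=y(1-x),\qquad f_3=xy(x-y). \]

\begin{lemma}\label{lem:parity}
Let $\nu\colon F^\times\to\ZZ$ be a valuation on a field $F$, and let $x$ and $y$ be distinct elements of $F\setminus\{0,1\}$. If $\nu(f_1)$, $\nu(f_2)$ and $\nu(f_3)$ are even, then $\nu(x-y)$ is even.
\end{lemma}
\begin{proof}
Suppose that $\nu(x-y)$ is odd. As $\nu(f_3)$ is even, exactly one of $\nu(x)$ and $\nu(y)$ is odd. By symmetry we may assume that $\nu(x)$ is odd and $\nu(y)$ is even. Then $\nu(1-y)$ is odd and $\nu(1-x)$ is even.

If $\nu(x)$ were negative, it would equal $\nu(1-x)$, which has the other parity. Thus $\nu(x)>0$. In the same way, $\nu(1-y)>0$. Therefore $x-y=x+(1-y)-1$ has valuation zero, a contradiction.
\end{proof}

\begin{theorem}\label{thm:Y}
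There are a smooth projective geometrically rational $\OO_K$-scheme $Y$ of relative dimension five and a unimodular Hermitian line bundle $M$ on $Y$ with the following properties.
\begin{enumerate}
\item The set $Y(K)$ is non-empty.
\item For every $v\in\Sigma$, the bundle $M$ is positive at some point of $Y(K_v)$ and negative at another.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B$ be the blow-up of $\PP^1\times\PP^1$ over $\OO_K$ along the disjoint sections $(0,0)$, $(1,1)$ and $(\infty,\infty)$. The zeros and poles of $f_1,f_2,f_3$ on $\PP^1\times\PP^1$ lie on the seven divisors
\[ x=0,1,\infty,\qquad y=0,1,\infty,\qquad x=y. \]
In every characteristic these divisors are smooth and pairwise transversal, and three of them meet only along the three sections. Their strict transforms and the three exceptional divisors therefore have relative simple normal crossings. Hence $\{f_1,f_2,f_3\}$ is admissible on $B$.

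Let $Y$ be the scheme given by Theorem \ref{thm:model}. Its generic fibre is birational to the smooth geometrically integral $K$-variety
\[ U\colon\qquad \Nm(z_i)=f_i(x,y)\neq0\qquad(i=1,2,3). \]
As $f_1,f_2,f_3$ are norms from $L(Y)$, they have even order along every inert prime divisor of $Y$. By Lemma \ref{lem:parity}, so does $x-y$. Let $M$ be the bundle attached to $x-y$ by Lemma \ref{lem:bundle}.

To prove $(1)$, take $x=t^2$ and $y=t^4$ in $K((t))$. Then
\[ f_1=t^2(1-t^4),\qquad f_2=t^4(1-t^2),\qquad f_3=t^8(1-t^2) \]
are squares, so that $U$ has a $K((t))$-point. By the Lang--Nishimura lemma \cite{Nishimura}, the proper variety $Y_K$ also has a $K((t))$-point. By properness this point specializes to a $K$-point.

To prove $(2)$, note that $(f_1,f_2,f_3,x-y)$ takes the values
\[ (4/9,\,1/9,\,2/27,\,1/3)\ \text{ at }(x,y)=(2/3,1/3),\qquad (1,\,4,\,6,\,-3)\ \text{ at }(x,y)=(-1,2). \]
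Positive real numbers are norms from $\CC$. Hence, for $v\in\Sigma$, the open subsets $x>y$ and $x<y$ of $U(K_v)$ are both non-empty. As $U$ is smooth, both are Zariski dense in $U_{K_v}$. Each of them therefore meets a dense open subset of $U$ which is identified with an open subset of $Y_K$ on which $M=\langle x-y\rangle$.
\end{proof}

\begin{remark}
Classical examples of this kind are conic bundles $\Nm(z)=f(t)w^2$ over $\PP^1$. If the degenerate fibres lie above rational points, one needs at least four of them to obtain a non-constant Brauer class. Four pairwise disjoint sections of $\PP^1_{\OO_K}$ give, through their cross-ratio, a solution of the unit equation $u+u'=1$ in $\OO_K$. There is no such solution if $\OO_K$ has a residue field with two elements, as $\ZZ[\sqrt3]$ does. This is why we work over a surface.
\end{remark}

\begin{corollary}\label{cor:wa}
If $\Sigma\neq\emptyset$, then $\alpha_M$ obstructs weak approximation on $Y_K$.
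\end{corollary}
\begin{proof}
By Theorem \ref{thm:Y}, there is an adelic point $(P_v)$ of $Y_K$ such that $M$ is negative at $P_v$ for exactly one $v\in\Sigma$. By Lemma \ref{lem:reciprocity}, we have $\sum_v\inv_v\alpha_M(P_v)=1/2$.
\end{proof}

\begin{theorem}\label{thm:X}
If $\Sigma\neq\emptyset$, then there is a smooth projective geometrically rational $\OO_K$-scheme $X$ of relative dimension eight which has a point over every completion of $K$ and has empty Brauer--Manin set. In particular, $X(K)=\emptyset$.
\end{theorem}
\begin{proof}
Fix $v_0\in\Sigma$. By Lemma \ref{lem:lattice}, there is a unimodular Hermitian lattice $H$ of rank two which is positive definite at $v_0$ and negative definite at the other places in $\Sigma$. Let $Y$ and $M$ be as in Theorem \ref{thm:Y}, and let $V$ be the orthogonal sum of $M$ and the pull-back of $H$ to $Y$. Define
\[ X\subset\Res_{\widetilde Y/Y}\PP(V) \]
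to be the closed subscheme of isotropic lines.

As $V$ is unimodular, the base change of $X$ to $\widetilde Y$ is the incidence divisor in $\PP(V)\times_{\widetilde Y}\PP(V^\vee)$. This is a Zariski locally trivial bundle of three-dimensional flag varieties. Hence $X$ is smooth, projective and geometrically rational, of relative dimension eight.

Let $v$ be a place of $K$ and let $P\in Y(K_v)$. If $L\otimes_K K_v$ is split, then the fibre $X_P$ is a split flag variety and has a $K_v$-point. If $v$ is finite and inert, then $X_P$ also has a $K_v$-point, because the quadratic form underlying $V_P$ has six variables and is therefore isotropic. If $v\in\Sigma$, then $X_P$ has a $K_v$-point if and only if $V_P$ is indefinite. For $v=v_0$ this means that $M$ is negative at $P$. For $v\neq v_0$ it means that $M$ is positive at $P$.

It now follows from Theorem \ref{thm:Y} that $X(K_v)\neq\emptyset$ for all $v$. Moreover, let $(P_v)$ be the image in $Y$ of an adelic point of $X_K$. Then $v_0$ is the only place $v\in\Sigma$ for which $M$ is negative at $P_v$. By Lemma \ref{lem:reciprocity}, we have $\sum_v\inv_v\alpha_M(P_v)=1/2$. Thus the pull-back of $\alpha_M$ to $X_K$ is orthogonal to no adelic point.
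\end{proof}

\section{The Hasse principle over number rings}\label{section:hasse}

To pass from a finite extension of $K$ down to $K$ we use Weil restriction.

\begin{lemma}\label{lem:weil}
Let $F/K$ be a finite extension of number fields which is unramified outside a finite set $S$ of finite places of $K$. Let $Z$ be a smooth projective geometrically rational $\OO_F$-scheme. Then $\Res_{F/K}Z_F$ is the generic fibre of a smooth projective geometrically rational $\OO_{K,S}$-scheme $X$. The varieties $X_K$ and $Z_F$ have the same rational points and the same adelic points, and the Brauer--Manin set of $X_K$ is contained in that of $Z_F$.
\end{lemma}
\begin{proof}
The integral closure $R$ of $\OO_{K,S}$ in $F$ is finite \'etale over $\OO_{K,S}$. Let $X$ be the Weil restriction of $Z_R$ to $\OO_{K,S}$ \cite[\S7.6]{BLR}. Over a finite \'etale cover of $\OO_{K,S}$, it is a product of conjugates of $Z$. It is therefore smooth, projective and geometrically rational. The statement on points holds by the definition of $X$.

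Let $q\colon X_F\to Z_F$ be the canonical morphism. For $\alpha\in\Br(Z_F)$, let $\beta\in\Br(X_K)$ be the corestriction of $q^*\alpha$. If $P\in X(K_v)$ corresponds to $(P_w)\in\prod_{w\mid v}Z(F_w)$, then $\inv_v\beta(P)=\sum_{w\mid v}\inv_w\alpha(P_w)$. This gives the last statement.
\end{proof}

The next lemma is an integral form of the classical failure of the Hasse norm principle.

\begin{lemma}\label{lem:torus}
Let $\ell$ be a prime and let $E/F$ be an unramified Galois extension of number fields with group $G=(\ZZ/\ell\ZZ)^2$. Then there is a smooth projective geometrically rational $\OO_F$-scheme $Z$ which has a point over every completion of $F$ and has empty Brauer--Manin set.
\end{lemma}
\begin{proof}
By a theorem of Tate \cite[\S11.4]{Tate}, the group of elements of $F^\times$ which are everywhere local norms from $E$, modulo global norms, is dual to the kernel of $\mathrm H^3(G,\ZZ)\to\prod_w\mathrm H^3(G_w,\ZZ)$. All decomposition groups $G_w$ are cyclic, so this kernel is $\mathrm H^3(G,\ZZ)=\ZZ/\ell\ZZ$. Hence there is an element $c\in F^\times$ which is everywhere a local norm but is not a global norm.

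As $c$ is everywhere a local norm, there is a fractional ideal $\mathfrak a$ of $E$ with $\Nm_{E/F}(\mathfrak a)=c\OO_F$. The form $c^{-1}\Nm_{E/F}\colon\mathfrak a\to\OO_F$ is, locally on $\Spec\OO_F$, a unit times the norm form of $\OO_E$. The equation $c^{-1}\Nm_{E/F}(z)=1$ therefore defines a torsor $W$ over $\OO_F$ under the norm one torus $T$ of $\OO_E/\OO_F$.

A lattice with an action of a finite group admits an invariant smooth projective fan \cite{CHS}. Choose such a fan in the cocharacter lattice of $T$. Over $\OO_E$ the torus $T$ is split, and the contracted product of $W$ with the toric scheme of this fan is smooth and projective. The action of $G$ on $W_{\OO_E}$ extends to it. By Galois descent we obtain a smooth projective geometrically rational $\OO_F$-scheme $Z$ which contains $W$ as a dense open subscheme. By the choice of $c$, it has points everywhere locally.

Suppose that $Z(F)\neq\emptyset$. As $Z_F$ is smooth, its $F((t))$-points are then Zariski dense. Thus $c$ is the norm of some $z\in E((t))^\times$. Comparing $t$-adic valuations shows that $z$ is a unit of $E[[t]]$. Hence $c=\Nm_{E/F}(z(0))$, a contradiction. So $Z(F)=\emptyset$. Finally, by a theorem of Sansuc \cite[Cor.~8.7]{Sansuc}, the Brauer--Manin obstruction is the only obstruction to the Hasse principle for smooth compactifications of torsors under tori.
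\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hasse}]
Assume (a). Choose a finite unramified Galois extension $L/K$ and a complex place of $L$ which lies above a real place of $K$. Let $F$ be the fixed field of its decomposition group. Then $L/F$ is an unramified quadratic extension in which a real place of $F$ becomes complex. Apply Theorem \ref{thm:X} to $L/F$, and then Lemma \ref{lem:weil} with $S=\emptyset$.

Assume (b). Choose a finite unramified Galois extension of $K$ whose group has a non-cyclic Sylow $\ell$-subgroup, and let $F$ be the fixed field of this subgroup. A non-cyclic finite $\ell$-group surjects onto $(\ZZ/\ell\ZZ)^2$. We may therefore apply Lemma \ref{lem:torus} to $F$, and then Lemma \ref{lem:weil} with $S=\emptyset$.
\end{proof}

\begin{remark}\label{rem:exceptions}
A finite group with cyclic Sylow subgroups is metabelian. Hence, if (b) fails, then $K^{\ur}$ is contained in the second narrow Hilbert class field of $K$ and is finite over $K$.
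\end{remark}

\begin{remark}\label{rem:sqrt3}
For $K=\QQ(\sqrt3)$, Theorem \ref{thm:X} applies with $L=\QQ(\zeta_{12})$. Schoof proved that there is no non-zero abelian scheme over $\ZZ[\zeta_{12}]$ \cite{Schoof}, so there is none over $\ZZ[\sqrt3]$. Moreover, by Minkowski's bound, a totally complex field of degree at least $8$ has root discriminant greater than $3.5>\sqrt{12}$. Hence $K^{\ur}=L$. Every torus over $\ZZ[\sqrt3]$ is thus split by a cyclic extension, and its torsors over $K$ satisfy the Hasse principle.
\end{remark}

\section{Weak approximation}\label{section:wa}

We now show that the real places in Corollary \ref{cor:wa} cannot be dispensed with. For finite places the following lemma is known (see Bright \cite{Bright} and Colliot-Th\'el\`ene--Skorobogatov \cite{CTS}); we include the short proof.

\begin{lemma}\label{lem:constant}
Let $X$ be a smooth projective geometrically rational $\OO_K$-scheme and let $\alpha\in\Br(X_K)$.
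\begin{enumerate}
\item If $K^{\ur}=K$, then $\alpha$ comes from $\Br(K)$.
\item Let $v$ be a place of $K$, other than a real place which becomes complex in $K^{\ur}$. Then $P\mapsto\alpha(P)$ is constant on $X(K_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $X_{\overline K}$ is rational, its Brauer group is zero and $\Pi=\Pic(X_{\overline K})$ is free of finite rank. For every field extension $k/K$ we therefore have an exact sequence
\[ \Br(k)\longrightarrow\Br(X_k)\longrightarrow\mathrm H^1(k,\Pi). \]
The last group is zero if the absolute Galois group of $k$ acts trivially on $\Pi$. For every prime $\ell$, the Galois module $\Pi$ embeds into $\mathrm H^2(X_{\overline K},\ZZ_\ell(1))$, which is unramified away from $\ell$ by smooth and proper base change. Using two different primes $\ell$, we see that the action on $\Pi$ factors through $\Gal(K^{\ur}/K)$. This proves $(1)$, and it proves $(2)$ for archimedean $v$.

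Let $v$ be finite. The maximal unramified extension of $K_v$ has trivial Brauer group. By the above, $\alpha$ is split by a finite unramified extension $k/K_v$. Its image in $\Br(K_v(X))$ is then a cyclic algebra $(k/K_v,f)$. The special fibre of $X_{\OO_v}$ is integral. After changing $\alpha$ by a constant class, we may thus assume that $f$ has order zero along it. For any other prime divisor $D$, with function field $\kappa(D)$, the vanishing of the residue of $\alpha$ means that $\ord_D(f)$ is divisible by $[k\kappa(D):\kappa(D)]$. Hence $\dv(f)$ is the norm of a divisor on $X_{\OO_k}$.

Now let $P\in X(K_v)=X(\OO_v)$. In a neighbourhood of the closed point of $P$, we can write $f=u\Nm_{k/K_v}(g)$ with $u$ a unit and $g\in k(X)^\times$. The Brauer group of a regular integral scheme injects into that of its function field, so $\alpha(P)=(k/K_v,u(P))$. This class is zero, since $u(P)\in\OO_v^\times$.
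\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wa}]
Assume $(1)$, and choose $L/F$ as in the proof of Theorem \ref{thm:hasse}. Apply Theorem \ref{thm:Y} and Corollary \ref{cor:wa} to $L/F$, and then Lemma \ref{lem:weil} with $S=\emptyset$. This gives $(2)$.

Assume that $(1)$ fails, and let $X$ be a smooth projective geometrically rational $\OO_K$-scheme with a section $P$. By Lemma \ref{lem:constant}, for every $\alpha\in\Br(X_K)$ and every adelic point $(P_v)$ we have
\[ \sum_v\inv_v\alpha(P_v)=\sum_v\inv_v\alpha(P)=0. \]
Thus $(2)$ fails.
\end{proof}

\section{Towards a counterexample over $\ZZ$}\label{section:Z}

By Minkowski's theorem $\QQ^{\ur}=\QQ$, so Theorem \ref{thm:hasse} does not apply to $\ZZ$. However, it suffices to invert any one prime.

\begin{corollary}\label{cor:Q}
Let $m$ be a positive integer. There is a smooth projective geometrically rational $\ZZ[1/m]$-scheme which has a point over every completion of $\QQ$ and has empty Brauer--Manin set if and only if $m>1$.
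\end{corollary}
\begin{proof}
If $m=1$, there is no such scheme by Lemma \ref{lem:constant}. Otherwise, let $p$ be a prime dividing $m$. Hajir, Maire and Ramakrishna proved that there is a number field $F$, ramified only at $p$ and $\infty$, whose Hilbert $p$-class field tower is infinite \cite{HMR}. The $p$-class group of $F$ is not cyclic, for otherwise the tower would stop after one step. Hence $F$ has an unramified Galois extension with group $(\ZZ/p\ZZ)^2$, and we conclude by Lemmas \ref{lem:torus} and \ref{lem:weil}.
\end{proof}

Colliot-Th\'el\`ene has conjectured that the Brauer--Manin obstruction is the only obstruction to the Hasse principle for rationally connected varieties \cite{CT}. If so, a counterexample over $\ZZ$ cannot be geometrically rational. The last step of our construction, on the other hand, does have an analogue over $\ZZ$.

\begin{theorem}\label{thm:criterion}
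Let $Y$ be a smooth projective $\ZZ$-scheme with geometrically connected fibres such that $Y(\QQ_p)\neq\emptyset$ for all primes $p$. Suppose that $Y$ carries an Azumaya algebra $\mathcal A$ of rank four which is non-split at some real point.

Then there is a smooth projective $\ZZ$-scheme with geometrically connected fibres which has a point over every completion of $\QQ$ but no rational point.
\end{theorem}
\begin{proof}
Let $q$ be the orthogonal sum of the reduced norm of $\mathcal A$ and the negative definite form $E_8$. This is a non-degenerate quadratic form of rank $12$ on $Y$. Let $X\to Y$ be the scheme of its totally isotropic subbundles of rank three. This morphism is smooth and projective, with geometrically connected fibres.

A non-degenerate form of rank $12$ over $\QQ_p$ has Witt index at least four, so $X(\QQ_p)\neq\emptyset$. At a real point of $Y$, the form $q$ has signature $(4,8)$ if $\mathcal A$ is non-split and $(2,10)$ if $\mathcal A$ is split. Hence the image of $X(\RR)$ is the non-empty set of real points at which $\mathcal A$ is non-split. A rational point of $X$ would extend to a section, and so give an Azumaya algebra over $\ZZ$ which is non-split over $\RR$. This is impossible, as $\Br(\ZZ)=0$.
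\end{proof}

\begin{remark}
We do not know whether a pair $(Y,\mathcal A)$ as in Theorem \ref{thm:criterion} exists.
\end{remark}

\end{document}
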